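\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak m}
\newcommand{\ida}{\mathfrak a}
\newcommand{\ov}{\overline}
\newcommand{\WW}{\mathbb W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{\bf Iterative $q$-Difference Galois Theory\\ over Local Rings of Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

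\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

When $q$ is a root of unity of order $n$, the operator $\sigma_q:f(t)\mapsto f(qt)$ fixes $t^n$, and the difference Galois theory of \cite{PS} acquires too many constants. C.~Hardouin \cite{Ha} repaired this by using all the divided powers of the $q$-derivative, on the model of the iterative differential theory of B.H.~Matzat and M.~van der Put \cite{MP}. Her main results (\cite{Ha}, Theorems 4.7, 4.12 and 4.20) attach to an iterative $q$-difference module a Picard-Vessiot ring, a Galois group scheme and a Galois correspondence. A.~Masuoka and M.~Yanagawa \cite{MY} later derived and generalized them within the Hopf algebraic theory of \cite{Ta} and \cite{AM}. In all these works the constants form a field.

This hypothesis is an obstacle to confluence. In characteristic $p$, a comparison with iterative derivations in the same variable calls for $q^p=1$, and in a field this forces $q=1$. Hardouin therefore proposed, as an open problem, to develop the theory over rings like $\mathbb Z/p^m\mathbb Z$, with a view to the Witt vectors (\cite{Ha}, after Proposition 3.6). The usual construction fails there at the first step, because dividing by a maximal stable ideal kills the nilpotent constants. Moreover, the ring generated by the solutions of an equation need not be flat.

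Galois groups over rings of constants have been studied by Y.~Andr\'e \cite{And}, by J.P.~dos Santos \cite{dS2} over discrete valuation rings, and by N.D.~Duong and P.H.~Hai \cite{DH} over Dedekind rings. The last paper uses a base point as fibre functor, and it obtains Tannakian duality for all stratified sheaves, torsion included, over complete discrete valuation rings of equal characteristic. Liftings of individual modules to mixed characteristic are treated by Matzat \cite{Ma}, dos Santos \cite{dS3} and P.~Berthelot \cite{Be}. To our knowledge, none of these works provides Picard-Vessiot rings or a Galois correspondence over $\mathbb Z/p^m\mathbb Z$-algebras. Our main result does so over every Artinian local ring with algebraically closed residue field, and it needs no base point.

\medskip
\noindent{\it Let $\La$ be an Artinian local ring with algebraically closed residue field $C$, and let $q\in\La$ reduce to a root of unity. Let $L$ be an iterative $q$-difference ring, flat over $\La$, whose reduction is a field with constants $C$. Then there is a flat Picard-Vessiot ring over $L$ which splits all finitely generated iterative $q$-difference modules, free or not. These modules are the representations of its Galois group $\Pi$, which is a flat affine group scheme over $\La$. For every Picard-Vessiot ring over $L$, the flat closed subgroup schemes of the Galois group correspond bijectively to the total intermediate rings.}
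\medskip

This is the content of Theorems \ref{th:exist}, \ref{th:group} and \ref{th:corr}. When $C$ has characteristic $p$ and $L$ is for instance $\La(t)$, the group $\Pi$ is the Witt vector lift of its reduction $\ov\Pi$:
$$\Pi=\Spec\big(\La\otimes_{W(C)}W(C[\ov\Pi])\big).$$
We also obtain the equivalence with iterative differential modules for $q^p=1$ that was asked for in \cite{Ha}.

One would like to add, as over a field, that each module has a finitely generated Picard-Vessiot ring, and that this ring is unique. We prove finite generation for all $L$ in residue characteristic zero, and for function fields of curves in every characteristic. We show that it is false in general. Uniqueness of a minimal ring fails already over $\mathbb C[\varepsilon]/(\varepsilon^2)$. Two forms of it survive. The ring that splits all modules is unique when $\ov\Pi$ is reduced. In the Witt vector situation, each free module has a smallest relatively perfect Picard-Vessiot ring.

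Until the last section, we fix an Artinian local ring $(\La,\m)$ with algebraically closed residue field $C$. A bar denotes reduction modulo $\m$, and unadorned tensor products are over $\La$. We fix $q\in\La$ such that $\ov q$ is a root of unity of order $n\geq1$. The element $q$ itself need not be a root of unity, and $q=1$ is allowed.

Section 2 introduces iterative $q$-difference rings over $\La$. In Section 3 we prove the confluence theorem, which reduces everything to $q=1$, and we cover every module by a free one. Section 4 contains the Picard-Vessiot theory. Its main new step is the lifting argument of Theorem \ref{th:exist}. Section 5 deals with Witt vectors and finite generation, and ends with the counterexamples. In Section 6 we pass to complete local rings.

\section{Iterative $q$-difference rings}

\subsection{Flat algebras over an Artinian ring}

We use the following standard facts.

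\begin{itemize}
\item[(F1)] Flat modules over an Artinian local ring are free. A map of flat $\La$-modules is bijective (resp.\ split injective) if its reduction is bijective (resp.\ injective). Let $S$ be a flat $\La$-algebra and $N$ an $S$-module which is flat over $\La$. If $\ov N$ is (faithfully) flat over $\ov S$, then $N$ is (faithfully) flat over $S$.

\item[(F2)] Every field extension of $C$ is the reduction of a flat $\La$-algebra (\cite{EGA}, $0_{\rm III}$ 10.3.1).

\item[(F3)] Let $S\to S'$ be a morphism of flat $\La$-algebras, with $\ov S$ a field. Assume that $\ov{S'}$ is a filtered union of smooth $\ov S$-algebras and that $\Omega=\Omega_{\ov{S'}/\ov S}$ is free. Then $S'$ is formally smooth over $S$, and it is formally \'etale if $\Omega=0$. Indeed, the cotangent complex of $S'/S$ reduces to $\Omega$ placed in degree zero, and \cite{Il}, III.2.2 applies. For $S=\La$, this covers the cases where $\ov{S'}$ is a field or the coordinate ring of a reduced affine group scheme.

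\item[(F4)] Let $K^0\to K^1\to\cdots$ be a complex of flat $\La$-modules with $H^1(\ov K)=0$. Then $H^0(K)$ is flat and its reduction is $H^0(\ov K)$. Indeed, $H^1(K\otimes V)=0$ for all $V$ by d\'evissage. So $V\mapsto H^0(K\otimes V)$ is exact, and since it commutes with direct sums it equals $V\mapsto H^0(K)\otimes V$.
\end{itemize}

\subsection{The ring of rational functions}

Let $F=\La(t)$ be the localization of $\La[t]$ at the prime ideal $\m[t]$. Put
$$P_j=(y-t)(y-qt)\cdots(y-q^{j-1}t)\in F[y],\qquad \mathcal P=\varprojlim F[y]/(P_j).$$
If $f\in\La[t]$ and $\ov f\neq0$, then $f(y)$ is a unit of $\mathcal P$. So every $f\in F$ has a Newton expansion $f(y)=\sum_j\delta^{(j)}(f)P_j$, which defines operators $\delta^{(j)}$ on $F$. They satisfy $\delta^{(j)}(t^r)=\binom rj_qt^{r-j}$, as in \cite{Ha}, and
\begin{equation}\label{eq:sigma}
\delta^{(0)}=id,\qquad \sigma_q=id+(q-1)t\,\delta^{(1)}.
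\end{equation}
A continuous $F$-linear form $\lambda:\mathcal P\to F$ gives an operator $f\mapsto\lambda(f(y))$, and $\lambda$ is determined by the values of this operator on the powers of $t$. These operators make up $D=\bigoplus_jF\delta^{(j)}$.

Put $s=t^n$ and $F_0=\La(s)$. Let $(\partial^{(j)})$ be the iterative derivation of $F_0$ with $\partial^{(j)}(s^r)=\binom rjs^{r-j}$, and let $D_0=\bigoplus_jF_0\partial^{(j)}$.

\begin{prop}\label{pr:D}
The decomposition $F=\bigoplus_{i<n}t^iF_0$ identifies $D$ with the matrix ring $M_n(D_0)$. This ring contains $\sigma_q^{-1}$, and
\begin{align}
\delta^{(k)}(ab)&=\sum_{i+j=k}\sigma_q^i(\delta^{(j)}a)\,\delta^{(i)}b,\label{eq:leib}\\
\delta^{(i)}\circ\delta^{(j)}&=\binom{i+j}{i}_q\delta^{(i+j)}.\label{eq:iter}
\end{align}
\end{prop}

\begin{proof}
Let $\m^e=0$. A product of $nj$ consecutive factors $y-q^it$ is congruent to $(y^n-t^n)^j$ modulo $\m$. Hence it divides $(y^n-t^n)^{je}$, and a product of $e$ such products is divisible by $(y^n-t^n)^j$. So $\mathcal P$ is the $(y^n-t^n)$-adic completion of $F[y]$. It has the topological basis $(P_{i+j}/P_i)_{j\geq0}$ for each $i$, and also the topological basis $(y^i(y^n-t^n)^j)_{0\le i<n,\,j\geq0}$.

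For $g\in F_0$, the expansion of $t^ig$ is $\sum_j\partial^{(j)}(g)\,y^i(y^n-t^n)^j$. So the basis of $D$ dual to the last basis consists of the operators $\sum_kt^kg_k\mapsto\partial^{(j)}(g_i)$. Their left $F$-span is $M_n(D_0)$. Evaluation at $y=q^{-1}t$ is continuous because $q^n-1$ is nilpotent, so $\sigma_q^{-1}\in D$.

Both sides of (\ref{eq:iter}) lie in $D$ and agree on the powers of $t$. Applying $\sigma_q^i$ to the coefficients of the expansion of $a$ gives $a(y)=\sum_j\sigma_q^i(\delta^{(j)}a)P_{i+j}/P_i$. Inserting this in $a(y)b(y)=\sum_ia(y)\delta^{(i)}(b)P_i$ gives (\ref{eq:leib}).
\end{proof}

\begin{defin}
An {\bf iterative $q$-difference ring} ($ID_q$-ring) is a commutative $F$-algebra with additive operators $\delta^{(j)}$, compatible with those of $F$, which satisfy $\delta^{(0)}=id$, (\ref{eq:leib}) and (\ref{eq:iter}). Here $\sigma_q$ is defined by (\ref{eq:sigma}). It is {\bf simple} if it has exactly two ideals stable under all $\delta^{(j)}$. An $ID_q$-ring $L$ is {\bf total} if it is flat over $\La$ and $\ov L$ is simple and Artinian.
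\end{defin}

\begin{remark}[Classical case]
For $\La=C$ and $q\neq1$ these are the axioms of \cite{Ha}, and every iterative $q$-difference field is total. For $q=1$ they are the axioms of an iterative derivation.
\end{remark}

\section{Iterative $q$-difference modules}

\begin{defin}
An {\bf $ID_q$-module} over an $ID_q$-ring $R$ is an $R$-module $M$ with additive operators $\delta^{(j)}$ which satisfy $\delta^{(0)}=id$, (\ref{eq:iter}), and (\ref{eq:leib}) for $a\in R$, $b\in M$. Its {\bf constants} form the $\La$-module $M^\delta=\bigcap_{j>0}\ker\delta^{(j)}$. We call $M$ {\bf finite} if it is finitely generated over $R$, and {\bf free} if it is free of finite rank over $R$. It is {\bf trivial} if it is isomorphic to $R\otimes V$ for a $\La$-module $V$, with the operators acting on the first factor.
\end{defin}

Submodules and morphisms of $ID_q$-modules are always required to respect the operators. By Proposition \ref{pr:D}, the $ID_q$-modules over $F$ are the left $D$-modules. In particular $\sigma_q$ acts bijectively on them.

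\subsection{Confluence}

For $\La=C$, a functor to iterative differential modules appears in \cite{Ha}, Proposition 3.6. The idea that a Taylor expansion does not depend on the twist comes from the work of A.~Pulita \cite{Pu} and of B.~Le Stum and A.~Quir\'os \cite{LQ}.

\begin{theorem}\label{th:conf}
The functor $M_0\mapsto F\otimes_{F_0}M_0$ is an equivalence from iterative differential modules over $F_0$ to $ID_q$-modules over $F$. It preserves constants, and it carries the usual tensor product to the one given by
$$\delta^{(k)}(m\otimes m')=\sum_{i+j=k}\sigma_q^i(\delta^{(j)}m)\otimes\delta^{(i)}m'.$$
Hence it identifies iterative differential $F_0$-algebras with $ID_q$-rings, and their modules with $ID_q$-modules.
\end{theorem}

\begin{proof}
The functor is the Morita equivalence between $D_0$ and $D=M_n(D_0)$. For $m\in M=F\otimes_{F_0}M_0$ put $\tau(m)=\sum_j\delta^{(j)}(m)P_j\in M\widehat\otimes_F\mathcal P$. Contracting $\tau(m)$ with a continuous form gives the action on $m$ of the corresponding element of $D$. So the coefficients of $\tau(m)$ in any topological basis are given by the dual basis of $D$. With the bases of Proposition \ref{pr:D} we find
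$$\tau(m)=\sum_j\sigma_q^i(\delta^{(j)}m)\frac{P_{i+j}}{P_i}\quad(m\in M),\qquad
\tau(m)=\sum_j\partial^{(j)}(m)(y^n-t^n)^j\quad(m\in M_0).$$
The constants are the solutions of $\tau(m)=m$, so they are the constants of $M_0$.

Give $M\otimes_FM'$ the structure coming from $M_0\otimes_{F_0}M_0'$. By the second formula, $\tau(m\otimes m')=\tau(m)\tau(m')$ for $m\in M_0$ and $m'\in M_0'$. This extends to all $m,m'$, because (\ref{eq:leib}) means that $\tau(am)=a(y)\tau(m)$ for $a\in F$. The first formula turns this identity into the stated rule. Finally, rings and modules are the algebra and module objects for this tensor product.
\end{proof}

Suppose for example that $C$ has characteristic $p$, that $\La=W(C)[\zeta_p]/(p^m)$ and that $q=\zeta_p$. Then $n=1$ and $F_0=F$. So the $ID_q$-modules over $\La(t)$ are the iterative differential modules over the same ring.

\begin{conv}\label{conv}
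Since $F$ is free of finite rank over $F_0$, the equivalence respects flatness, simplicity, finite generation, total rings of fractions and the other notions used below. {\it In the proofs of Sections 3 to 5 we may and do assume that $q=1$}, and we write $\partial^{(j)}$ for $\delta^{(j)}$. A simple ring is then a domain (\cite{MP}, Section 3). So if $L$ is total, then $\ov L$ is a field and $L$ is an Artinian local ring.
\end{conv}

\subsection{Projective systems and free covers}

Assume for a moment that $C$ has characteristic $p$ and that $q=1$. We recall the description of modules by projective systems (compare \cite{Ha}, Theorem 3.9, and \cite{Be}). Put $F_\ell=\La(t^{p^\ell})$. As $p$ is nilpotent, the ideals $(y-t)^j$ and $(y^{p^\ell}-t^{p^\ell})$ define the same topology on $F[y]$. Moreover $F[y]/(y^{p^\ell}-t^{p^\ell})=F\otimes_{F_\ell}F$. Hence $D=\bigcup_\ell\End_{F_\ell}(F)$.

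By Morita equivalence, a $D$-module structure on an $F$-module $M$ amounts to a decreasing chain of $F_\ell$-submodules $M_\ell$ with $F\otimes_{F_\ell}M_\ell=M$. Explicitly,
$$M_\ell=\{m\in M\mid\tau(m)\equiv m \bmod (y^{p^\ell}-t^{p^\ell})\}.$$
Morphisms are the linear maps respecting the chains, and tensor products are formed termwise.

\begin{lemma}\label{le:cover}
Let $L$ be total and let $M$ be a finite $ID_q$-module over $L$. There is a surjection $N\to M$ from a free $ID_q$-module such that $\ov N\to\ov M$ is bijective.
\end{lemma}

\begin{proof}
Let $r=\dim_{\ov L}\ov M$. If $C$ has characteristic zero, then $\mathbb Q\subset\La$ and a module structure is just a connection $\partial=\partial^{(1)}$. Choose a row $b$ of $r$ generators and a matrix $X$ with $\partial b=bX$, and take $N=L^r$ with the connection $\partial+X$.

In characteristic $p$, the $L_\ell$ are subrings and $M_\ell=L_\ell\otimes_{L_{\ell+1}}M_{\ell+1}$. The field $\ov L$ is finite and free over $\ov{L_\ell}$, so $\ov{L_\ell}$ is a field. Choose a row $b_\ell$ in $M_\ell$ lifting a basis of $\ov{M_\ell}$. It generates $M_\ell$, so $b_{\ell+1}=b_\ell X_\ell$ for some matrix $X_\ell$ over $L_\ell$. This matrix is invertible, because its reduction is. Take $N=L^r$ with the chain $N_\ell=X_0\cdots X_{\ell-1}L_\ell^r$. The map $x\mapsto b_0x$ sends $N_\ell$ onto $M_\ell$.
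\end{proof}

\section{Iterative $q$-difference Picard-Vessiot extensions}

In Sections 4 and 5, $L$ is a total $ID_q$-ring with $\ov L^{\,\delta}=C$. An $ID_q$-module or $ID_q$-ring over $L$ is {\bf locally finite} if it is the union of its finite $ID_q$-submodules over $L$. This property passes to subquotients, sums and tensor products.

\subsection{Picard-Vessiot rings}

\begin{defin}\label{de:pv}
An $ID_q$-ring $R$ over $L$ is a {\bf Picard-Vessiot ring} if
\begin{enumerate}
\item $R$ is flat over $\La$, and $\ov R$ is simple with constants $C$;
\item $R$ is locally finite, and $R\otimes_LR$ is trivial over the first factor.
\end{enumerate}
It {\bf splits} a module $M$ if $R\otimes_LM$ is trivial. It is {\bf universal} if it splits all finite $ID_q$-modules over $L$.
\end{defin}

By (F1), a Picard-Vessiot ring is faithfully flat over $L$.

\begin{remark}[Classical case]\label{re:class}
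For $\La=C$, the finitely generated Picard-Vessiot rings are the usual ones. For $\La=C$ and $q=1$ we take two results from the classical theory.
\begin{enumerate}
\item A universal Picard-Vessiot ring exists. Indeed, by transfinite induction and \cite{AM}, Theorem 4.11, there is a field with constants $C$ that splits all finite modules. The Picard-Vessiot rings of these modules inside it (\cite{AM}, Theorem 4.6) form a filtered family, and we take their union.
\item Let $R$ be a Picard-Vessiot ring with field of fractions $E$, and let $H$ be a normal closed subgroup scheme of its Galois group. Then $R^H$ is a Picard-Vessiot ring with field of fractions $E^H$, and $R$ is an $H$-torsor over $R^H$. This requires no finite generation (\cite{Ta}; \cite{AM}, Theorem 3.9).
\end{enumerate}
\end{remark}

\begin{lemma}\label{le:sub}
Let $R$ satisfy condition 1 of Definition \ref{de:pv} and let $V$ be a $\La$-module. Then $(R\otimes V)^\delta=V$, and every $ID_q$-submodule of $R\otimes V$ is $R\otimes V'$ for some $V'\subset V$. In particular, sums and subquotients of trivial modules are trivial.
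\end{lemma}

\begin{proof}
As $R$ is faithfully flat over $\La$, $V$ injects in $(R\otimes V)^\delta$. If $V$ has finite length, left exactness and $\ov R^{\,\delta}=C$ show that $(R\otimes V)^\delta$ is no longer than $V$, so the two are equal. The general case follows by taking unions.

Let $N\subset R\otimes V$ be a submodule. After dividing by $R\otimes(N\cap V)$, it suffices to show that $N\neq0$ implies $N^\delta\neq0$. The $\m$-torsion $N[\m]$ is non-zero and lies in $\ov R\otimes_CV[\m]$. Fix a basis of $V[\m]$, and a minimal support among the non-zero elements of $N[\m]$. Consider the elements of $N[\m]$ supported in this set. Their coefficients at one of its indices form a non-zero stable ideal of $\ov R$. So one of these elements, $x$, has coefficient $1$ there. For $j>0$ the support of $\partial^{(j)}x$ is smaller, hence $\partial^{(j)}x=0$.
\end{proof}

\begin{lemma}\label{le:univ}
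Let $U$ be a locally finite $ID_q$-ring over $L$, flat over $\La$, such that $\ov U$ is a universal Picard-Vessiot ring over $\ov L$. Then every $ID_q$-module $N$ over $U$ which is locally finite over $L$ is trivial. In particular, $U$ is a universal Picard-Vessiot ring.
\end{lemma}

\begin{proof}
We use induction on the least $e$ with $\m^eN=0$. If $e\le1$, then $N$ is a quotient of the trivial module $\ov U\otimes_{\ov L}N$.

For $e>1$ put $N'=\m^{e-1}N$. Both $N'$ and $N/N'$ are trivial. By the five lemma, $U\otimes N^\delta\to N$ is bijective provided every $c\in(N/N')^\delta$ lifts to $N^\delta$. Consider
$$X=\{(x,u)\in N\oplus U\mid x \bmod N'=uc\}.$$
This is an extension of $U$ by $N'$. Since $U$ is flat and $\m N'=0$, $\ov X$ is an extension of $\ov U$ by $N'$, and $X=\ov X\times_{\ov U}U$. By the case $e=1$, $\ov X$ is trivial, so it contains a constant above $1\in\ov U$. Hence $X$ contains a constant $(x,1)$, and $x$ lifts $c$.
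\end{proof}

\begin{theorem}\label{th:exist}
There exists a universal Picard-Vessiot ring over $L$. More precisely, for each ideal $J\subset\m$, every universal Picard-Vessiot ring $U'$ over $L/JL$ is of the form $U/JU$ for a universal Picard-Vessiot ring $U$ over $L$.
\end{theorem}

\begin{proof}
By Remark \ref{re:class} it suffices to prove the second statement. By induction we may assume that $J=\La\epsilon$ with $\epsilon\neq0$ and $\m\epsilon=0$. Write $\ov U$ for the reduction of $U'$. It is universal over $\ov L$.

By Lemma \ref{le:cover}, $U'$ is a quotient of a direct sum $N$ of free $ID_q$-modules over $L$. The symmetric algebra $S$ of $N$ is a polynomial ring over $L$ and a locally finite $ID_q$-ring. Let $I'$ be the kernel of the surjection $S\to U'$, and put
$$Q=I'/(I'^2+\m I').$$
This is a locally finite module over $\ov U$. Hence $Q=\ov U\otimes_CQ^\delta$ by Lemma \ref{le:univ}, applied over $C$.

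{\it We claim that the class of $\epsilon\in I'$ in $Q$ is not zero.} To see this, forget the operators. Let $K$ be the field of fractions of $\ov U$, and let $B$ be a flat $\La$-algebra with $\ov B=K$, as in (F2). The localization of $U'$ at $\m U'$ is formally smooth over $\La/J$ by (F3). So $U'\to K$ lifts to a $\La$-algebra map $U'\to B/JB$. By (F3) again, $L$ is formally smooth over $\La$, and therefore so is $S$. Thus $S\to U'\to B/JB$ lifts to a $\La$-algebra map $\psi:S\to B$. Now $\psi(I')\subset JB$, so $\psi$ kills $I'^2+\m I'$. But $\psi(\epsilon)=\epsilon\neq0$ in $B$, by flatness. This proves the claim.

The class of $\epsilon$ is thus a non-zero element of $Q^\delta$. Choose a $C$-linear form on $Q^\delta$ which takes the value $1$ on it, and extend it to a morphism $Q\to\ov U$. Let $I$ be the kernel of $I'\to Q\to\ov U$. It is a stable ideal of $S$, and we put $U=S/I$.

By construction $I'/I$ is free of rank one over $\ov U$, with basis $\epsilon$. Hence $JU=I'/I$, the quotient $U/JU=U'$ is flat over $\La/J$, and $J\otimes U\to JU$ is bijective. By the local criterion of flatness, $U$ is flat over $\La$. It is locally finite, and Lemma \ref{le:univ} finishes the proof.
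\end{proof}

\subsection{The Galois group scheme}

Let $R$ be a Picard-Vessiot ring. For a $\La$-algebra $B$, put $R_B=R\otimes B$, and let $G(B)$ be the group of $L\otimes B$-algebra automorphisms of $R_B$ that commute with the operators. We call the functor $G$ the {\bf Galois group} of $R$. Torsors are understood in the fpqc sense.

\begin{theorem}\label{th:group}
The functor $G$ is represented by the flat $\La$-algebra $A=(R\otimes_LR)^\delta$. Its reduction is the Galois group of $\ov R$, and $\Spec R$ is a $G$-torsor over $L$. The functor $M\mapsto(R\otimes_LM)^\delta$ is a tensor equivalence from the finite $ID_q$-modules split by $R$ to the representations of $G$ on finite $\La$-modules. Free modules correspond to free representations.
\end{theorem}

\begin{proof}
By definition $R\otimes_LR=R\otimes A$. This ring is flat over $R$, so $A$ is flat over $\La$. Reducing the equality shows that $\ov A=(\ov R\otimes_{\ov L}\ov R)^\delta$.

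For two morphisms $f_1,f_2:R\to R_B$ of $ID_q$-rings over $L$, let $[f_1,f_2]:A\to B$ be the restriction to the constants of $a\otimes b\mapsto f_1(a)f_2(b)$. Since $R\otimes_LR=R\otimes A$, for fixed $f_1$ the map $f_2\mapsto[f_1,f_2]$ is a bijection onto the set of algebra maps $A\to B$. Exchanging the factors, the same holds with $f_2$ fixed. Let $\iota:R\to R_B$ be the canonical map. Taking $f_1=\iota$, we see that $A$ represents the endomorphisms of $R_B$.

Let $g$ be an endomorphism, and choose $f$ with $[f,\iota]=[\iota,g\iota]$. As $g$ fixes $B$, we have $[gf,g\iota]=[f,\iota]=[\iota,g\iota]$, whence $gf=\iota$. So every endomorphism has a right inverse, and all of them are automorphisms. Thus $G=\Spec A$, and $R\otimes_LR=R\otimes A$ is the torsor identity.

If $R$ splits $M$, then $G$ acts on $V=(R\otimes_LM)^\delta$, and $M=(R\otimes_LM)^G=(R\otimes V)^G$. Conversely, for a representation $V$, the $L$-module $M=(R\otimes V)^G$ is stable under the operators, and $R\otimes_LM=R\otimes V$ by descent along the torsor. This equality is compatible with tensor products. By faithful flatness it also shows that $M$ is finite, or flat, exactly when $V$ is.
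\end{proof}

From now on $U$ is a universal Picard-Vessiot ring and $\Pi$ is its Galois group.

\begin{theorem}\label{th:unique}
\begin{enumerate}
\item A Picard-Vessiot ring $R$ whose Galois group $G$ has reduced reduction $\ov G$ embeds in $U$.
\item Two universal Picard-Vessiot rings become isomorphic after a faithfully flat extension of $\La$. They are isomorphic if $\ov\Pi$ is reduced, in particular if $C$ has characteristic zero.
\end{enumerate}
\end{theorem}

\begin{proof}
For any Picard-Vessiot ring $R$, Lemma \ref{le:univ} gives $U\otimes_LR=U\otimes P$, with $P=(U\otimes_LR)^\delta$. The group $G$ acts on $P$. The scheme $\Spec P$ is a $G$-torsor over $\La$, since it becomes one over $U$. Every torsor under an affine group scheme over an algebraically closed field is trivial (Deligne; see \cite{Wi}), so $\ov P\simeq C[\ov G]$.

If $\ov G$ is reduced, (F3) lifts a point $P\to C$ to $P\to\La$. This gives a morphism $R\to U\otimes P\to U$. It is injective by (F1), because $\ov R$ is simple. If $R$ is universal, then by symmetry $U\otimes P\simeq U\otimes_LR\simeq P\otimes R$ over $L\otimes P$. A point $P\to\La$ then gives $U\simeq R$.
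\end{proof}

\subsection{Galois correspondence}

Let $R$, $G$ and $A$ be as above, and let $E=\Loc(R)$ be the total ring of fractions of $R$. For $q=1$, (F1) shows that the elements of $R\setminus\m R$ are non-zero-divisors in every $R_B$, while those of $\m R$ are nilpotent. So $E$ is the localization at $\m R$. The operators extend to it, and it is a total $ID_q$-ring with $\ov E^{\,\delta}=C$. We get a map $E\to\Loc(R_B)$, and $G(B)$ acts on $\Loc(R_B)$.

We say that $g\in G(B)$ {\bf fixes} $x\in E$ if it fixes the image of $x$. For a closed subgroup scheme $H$ of $G$, let $E^H$ be the ring of elements fixed by all the groups $H(B)$. For $T\subset E$, let $G_T(B)$ be the subgroup of $G(B)$ that fixes every element of $T$.

\begin{lemma}\label{le:loc}
Put $\mathcal E=E\otimes_LE$.
\begin{enumerate}
\item The ring $\mathcal E$ is faithfully flat over $A$, and $\ida\mapsto\ida\mathcal E$ is a bijection from the ideals of $A$ to the stable ideals of $\mathcal E$.
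\item A point $g:A\to B$ with kernel $\ida$ fixes $x\in E$ if and only if $x\otimes1-1\otimes x\in\ida\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\mathcal E$ is the localization of $E\otimes_LR=E\otimes A$ at the elements $1\otimes r$ with $r\notin\m R$. So it is flat over $A$. Let $V$ be an $A$-module. We show that the localization map $E\otimes V\to\mathcal E\otimes_AV$ is injective.

If not, its kernel contains a constant $v\neq0$, by Lemma \ref{le:sub} applied to $E$. The ideal $\{r\in R\mid(1\otimes r)v=0\}$ is stable and is not contained in $\m R$. By Lemma \ref{le:sub} it equals $R$, which is absurd.

Faithful flatness follows. A stable ideal of $\mathcal E$ is generated by its trace on $E\otimes A$, which has the form $E\otimes\ida$ by Lemma \ref{le:sub}. This proves part 1.

Write $x=a/b$. Then $g$ fixes $x$ if and only if $a\,g(b)=b\,g(a)$, that is, if and only if $a\otimes b-b\otimes a$ vanishes in $R\otimes A/\ida$. This ring injects in $E\otimes A/\ida$ by (F1), hence in $\mathcal E/\ida\mathcal E$. Part 2 follows.
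\end{proof}

The use of $\mathcal E$ is due to M.~Takeuchi \cite{Ta}. The argument with a basis in the next proof is borrowed from Grothendieck's construction of quotients by finite flat equivalence relations.

\begin{theorem}[Galois correspondence]\label{th:corr}
Let $R$ be a Picard-Vessiot ring over $L$, with Galois group $G$ and total ring of fractions $E$.
\begin{enumerate}
\item The maps $H\mapsto E^H$ and $T\mapsto G_T$ are inverse, order-reversing bijections between the closed subgroup schemes of $G$ that are flat over $\La$ and the total $ID_q$-rings $T$ with $L\subset T\subset E$. They commute with reduction modulo $\m$.
\item If $H$ is flat and normal, then $R^H$ is a Picard-Vessiot ring, with total ring of fractions $E^H$ and Galois group $G/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $T$ be total. By (F1), $E$ is free over $T$. The kernel of $\mathcal E\to E\otimes_TE$ is stable, so it equals $\ida\mathcal E$ for a unique ideal $\ida$. It is generated by the elements $x\otimes1-1\otimes x$ with $x\in T$. By Lemma \ref{le:loc}, the subgroup functor $G_T$ is therefore $\Spec A/\ida$. The ring $E\otimes_TE$ is flat over $\La$ and faithfully flat over $A/\ida$, so $G_T$ is flat. Moreover
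$$E^{G_T}=\{x\in E\mid x\otimes1=1\otimes x\text{ in }E\otimes_TE\}=T$$
by faithfully flat descent. Reducing the equality $\mathcal E/\ida\mathcal E=E\otimes_TE$ gives $\ov{G_T}=\ov G_{\ov T}$.

Conversely, let $H=\Spec A/\ida$ be a flat subgroup, and put $T=E^H$ and $Q=\mathcal E/\ida\mathcal E$. By Lemma \ref{le:loc}, $T$ is the equalizer of the two morphisms $E\to Q$, so it is stable. The scheme $\Spec Q$ consists of the pairs of points of $\Spec E$ whose images in the torsor $\Spec R$ differ by a point of $H$. So it is an equivalence relation.

The ring $Q$ is flat over $\La$, and it is spanned over the left factor $E$ by the elements $1\otimes x$. By (F1), it has a left basis of the form $(1\otimes e_i)$. For $x\in E$ write
\begin{equation}\label{eq:basis}
1\otimes x=\sum a_i\otimes e_i\quad\text{in }Q.
\end{equation}
The ring $Q\otimes_EQ$ represents the triples $z_1\sim z_2\sim z_3$, and it is free over its first factor with basis $(e_i(z_3))$. By transitivity, (\ref{eq:basis}) applies to both $(z_1,z_3)$ and $(z_2,z_3)$. This gives
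$$\sum a_i(z_1)e_i(z_3)=x(z_3)=\sum a_i(z_2)e_i(z_3).$$
So $a_i(z_1)=a_i(z_2)$, which means $a_i\in T$. Restricting (\ref{eq:basis}) to the diagonal gives $x=\sum a_ie_i$. The $e_i$ are independent over $T$, because the $1\otimes e_i$ are independent over $E$.

Thus $E$ is free over $T$ with basis $(e_i)$, and $E\otimes_TE\to Q$ is bijective. It follows that $T$ is flat over $\La$. The field $\ov E$ is free over $\ov T$, so $\ov T$ is a field. Hence $T$ is total, and $G_T=H$ by the first paragraph.

2. Let $X$ be $R$ or $A$. Then $\ov X$ is an $\ov H$-torsor over $\ov X^{\ov H}$, by Remark \ref{re:class} or by the theory of affine group schemes over a field. So the Hochschild complex $X\to X\otimes\La[H]\to\cdots$ reduces to an Amitsur complex, which is exact in degree $1$. By (F4), $X^H$ is flat with reduction $\ov X^{\ov H}$. By (F1), $X$ is faithfully flat over $X^H$ and $X\otimes_{X^H}X\to X\otimes\La[H]$ is bijective.

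Consequently $G/H=\Spec A^H$ is a flat affine group scheme, and $\Spec R^H=(\Spec R)/H$ is a $G/H$-torsor over $L$. The action commutes with the operators, so $R^H\otimes_LR^H\simeq R^H\otimes A^H$ is trivial. The ring $R^H\subset R$ is locally finite, and its reduction is simple with constants $C$ by Remark \ref{re:class}. It is therefore a Picard-Vessiot ring with group $G/H$. Finally, $\Loc(R^H)\to E^H$ is a map of flat $\La$-modules whose reduction is bijective, by part 1 and Remark \ref{re:class}.
\end{proof}

Since the correspondence commutes with reduction, the separability criterion of \cite{Ha}, Theorem 4.20(3), applies without change to $\ov E/\ov{E^H}$ and $\ov H$.

\begin{coro}\label{co:quot}
Let $X$ be a flat affine group scheme over $\La$, and let $\Pi\to X$ be a homomorphism with kernel $K$ whose reduction is faithfully flat. Then $K$ is flat, and $U^K$ is a Picard-Vessiot ring with Galois group $X$. It splits the modules that correspond to representations of $X$.
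\end{coro}

\begin{proof}
By (F1), $\Pi\to X$ is faithfully flat. So $K$ is flat and $X=\Pi/K$. Apply Theorems \ref{th:corr} and \ref{th:group}, noting that $(U\otimes V)^\Pi=(U^K\otimes V)^X$ for a representation $V$ of $X$.
\end{proof}

\section{Witt vectors and finite generation}

\subsection{The canonical Picard-Vessiot ring}

In this paragraph $C$ has characteristic $p$, and $W=W(C)$. For a perfect $C$-algebra $S$, put $\WW(S)=\La\otimes_WW(S)$. This is a flat $\La$-algebra with reduction $S$.

If $\Gamma$ is a perfect affine group scheme over $C$, we call $\Spec\WW(C[\Gamma])$ its {\bf Witt lift}. It is formally \'etale over $\La$ by (F3). So it is the only flat lift of $\Gamma$, and the group law and all homomorphisms between such groups lift uniquely.

An affine group scheme $X$ of finite type over $\La$ has a Greenberg transform $\Gr(X)$. This is an affine group scheme of finite type over $C$ with $\Gr(X)(S)=X(\WW(S))$ for every perfect $S$ (\cite{BLR}, 9.6; \cite{Li}, Appendix A).

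\begin{defin}
An $ID_q$-ring $R$ is {\bf relatively perfect} if the relative Frobenius of $\ov R$ over $\ov F$ is bijective.
\end{defin}

For example, $L$ is relatively perfect if it is finite \'etale over $F$. The perfectness of $\ov\Pi$ in the next theorem is the analogue of a result of dos Santos \cite{dS1} on stratified fundamental groups.

\begin{theorem}\label{th:witt}
Assume that $L$ is relatively perfect.
\begin{enumerate}
\item The group $\ov\Pi$ is perfect, $\Pi$ is its Witt lift, and $U$ is unique up to isomorphism. The free $ID_q$-modules of rank $r$ are classified by the homomorphisms $\rho:\ov\Pi\to\Gr(\GL_r)$, up to conjugation by $\GL_r(\La)$.
\item Let $M$ be a free $ID_q$-module. Among the relatively perfect Picard-Vessiot rings that split $M$ there is one, $R_M$, which embeds in all the others. It is unique up to isomorphism. Its Galois group is the Witt lift of the perfection of the algebraic group $\rho(\ov\Pi)$.
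\end{enumerate}
\end{theorem}

\begin{proof}
A Picard-Vessiot ring $R$ is relatively perfect if and only if $\ov G$ is perfect. Indeed, by the hypothesis on $L$ we may take the relative Frobenius over $\ov L$. Its bijectivity can be tested after a faithfully flat base change, and $\ov R\otimes_{\ov L}\ov R=\ov R\otimes_CC[\ov G]$.

1. We show that $U$ is relatively perfect. Recall that over $C$ the index $1$ denotes the kernel of $\partial^{(1)}$. The hypothesis says that $\ov L_1=\ov L^{\,p}$, and we must prove that $\ov U_1=\ov U^{\,p}$.

Let $K$ be the field of fractions of $\ov U$, and put $K'=K_1^{1/p}\supset K$. The formula $\partial^{(j)}(x)=(\partial^{(pj)}(x^p))^{1/p}$ extends the iterative derivation of $K$ to $K'$, and the constants of $K'$ are $C$. Let $N\subset\ov U$ be a finite submodule. Then $N'=N_1^{1/p}\subset K'$ is a finite module over $\ov L_1^{1/p}=\ov L$. So $\ov U\otimes_{\ov L}N'$ is generated by constants. The multiplication map to $K'$ sends them into $C$, hence $N'\subset\ov U$. This proves $\ov U_1=\ov U^{\,p}$.

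So $\ov\Pi$ is perfect, and the flat group $\Pi$ is its Witt lift. Therefore
\begin{equation}\label{eq:green}
\Hom(\Pi,X)=\Hom(\ov\Pi,\Gr(X))
\end{equation}
for every affine group scheme $X$ of finite type over $\La$. The other assertions follow from Theorems \ref{th:group} and \ref{th:unique}.

2. The reduced kernel of $\rho$ is a perfect normal subgroup of $\ov\Pi$, and the quotient is the perfection of $\rho(\ov\Pi)$. Let $H\subset\Pi$ be the Witt lift of this kernel. It is flat and normal, and it acts trivially on $V=(U\otimes_LM)^\delta$. So $R_M=U^H$ is a relatively perfect Picard-Vessiot ring which splits $M$ and has the stated group.

Let $R$ be another such ring, with group $G$. By Theorem \ref{th:unique} we may assume that $R\subset U$. The inclusion $R\otimes_LR\subset U\otimes_LU$ induces a homomorphism $\Pi\to G$ with faithfully flat reduction. Let $H'$ be its kernel. Then $R\subset U^{H'}$, and both are $G$-torsors by Corollary \ref{co:quot}, so $R=U^{H'}$. The group $\ov{H'}$ is the kernel of a homomorphism of perfect groups, so it is perfect, and $H'$ is its Witt lift. As $H'$ acts trivially on $V=(R\otimes_LM)^\delta$, we get $\ov{H'}\subset\ov H$. Hence $H'\subset H$ and $R_M\subset R$.

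Uniqueness follows, since every endomorphism of a Picard-Vessiot ring is an automorphism by the proof of Theorem \ref{th:group}.
\end{proof}

\subsection{Finitely generated Picard-Vessiot rings}

We shall use the following theorem of S.~Ernst \cite{Er}.

\medskip
\noindent{\it Let $q=1$, and let $\ov L$ be a function field in one variable over $C$, of characteristic $p$. Let $H'\to H$ be a surjection of smooth affine algebraic groups over $C$ with smooth kernel. Then every surjection $\ov\Pi\to H$ lifts to a surjection $\ov\Pi\to H'$.}
\medskip

The condition on the kernel $K$ can be dropped. Indeed, $H'/K_{\rm red}\to H$ induces an isomorphism of perfections, so a homomorphism from the perfect group $\ov\Pi$ to $H$ lifts to $H'/K_{\rm red}$.

\begin{theorem}\label{th:fg}
Assume that $C$ has characteristic zero, or that $L$ is finite \'etale over $F$. Then every finite $ID_q$-module $M$ over $L$ is split by a finitely generated Picard-Vessiot ring whose Galois group is smooth over $\La$.
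\end{theorem}

\begin{proof}
{\it Characteristic zero.} Choose a coefficient field $C\subset\La$. By (F3) and (F1), $L\simeq\La\otimes_C\ov L$ as $F$-algebras. The derivation of $L$ then reads $\partial+\sum\mu_id_i$, where $(\mu_i)$ is a $C$-basis of $\m$ and the $d_i$ are derivations of $\ov L$ over $\ov F$.

For each algebraic quotient $\Gamma$ of $\ov\Pi$, let $\ov R_\Gamma\subset\ov U$ be the corresponding Picard-Vessiot ring. It is smooth over $\ov L$. So the sequence
$$0\to\ov R_\Gamma\otimes_{\ov L}\Omega_{\ov L/C}\to\Omega_{\ov R_\Gamma/C}\to\Omega_{\ov R_\Gamma/\ov L}\to0$$
is exact. It descends along the torsor to $\ov L$, where it splits. Hence the $\Gamma$-invariant extensions of $d_i$ to $\ov R_\Gamma$ form a non-empty affine space of finite dimension over $\ov L$. A filtered inverse limit of such spaces is non-empty. So $d_i$ extends to a $\ov\Pi$-invariant derivation of $\ov U$.

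Equip $R_\Gamma=\La\otimes_C\ov R_\Gamma$ with the derivation $\partial+\sum\mu_id_i$. It is a torsor over $L$ under $\Gamma_\La$, whose action commutes with the derivation. Thus $R_\Gamma\otimes_LR_\Gamma$ is trivial. Moreover, $R_\Gamma$ is the union of the finite modules $(R_\Gamma\otimes_CV)^\Gamma$, where $V$ runs over the finite-dimensional subrepresentations of $C[\Gamma]$. So $R_\Gamma$ is a Picard-Vessiot ring.

The union of the $R_\Gamma$ is universal by Lemma \ref{le:univ}. So each of the finitely many generators of $M$ is a linear combination of constants with coefficients in this union. For $\Gamma$ large enough, $R_\Gamma\otimes_LM$ is then generated by constants, hence trivial.

{\it Characteristic $p$.} Let $p^m\La=0$ and $W_m=W/p^m$. \'Etale algebras lift uniquely, and iterative derivations extend uniquely to them. So $L=\La\otimes_{W_m}L'$ with $L'$ finite \'etale over $W_m(t)$. By Lemma \ref{le:cover} over $L'$, $M$ is a quotient of $\La\otimes_{W_m}N$ with $N$ free over $L'$. The functor $\La\otimes_{W_m}-$ preserves Picard-Vessiot rings. We may therefore assume that $\La=W_m$ and that $M$ is free of rank $r$.

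Let $H$ be the image of $\rho:\ov\Pi\to\Gr(\GL_r)$, and let $\Delta\subset\GL_r(W)$ be the inverse image of $H(C)\subset\GL_r(W_m)$. We construct smooth affine group schemes $X_a$ over $W$ with $\Delta\subset X_a(W)\subset\GL_r(W)$, starting from $X_0=\GL_r$. Let $Z_a$ be the reduced Zariski closure of the image of $\Delta$ in the special fibre of $X_a$, and let $X_{a+1}$ be the dilatation of $X_a$ along $Z_a$. By \cite{BLR}, 3.2, this is a smooth affine group scheme with a homomorphism to $X_a$, and
$$X_{a+1}(W)=\{g\in X_a(W)\mid\ov g\in Z_a(C)\}.$$

Each $X_a(W)$ contains the kernel of $\GL_r(W)\to\GL_r(W_m)$. By smoothness, its image in $\GL_r(W_m)$ is that of $X_a(W_m)$. This is the image of a homomorphism of Greenberg transforms, so it is Zariski closed. The decreasing sequence $X_a(W)$ is therefore stationary. For large $a$ we thus have $Z_a(C)=X_a(C)$. Fix such an $a$ and put $X=X_a\otimes_WW_m$.

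Let $H'\subset\Gr(X)$ be the reduced inverse image of $H$. It contains the image of $\Delta$, so it maps onto $H$ and onto $\ov X$. By Ernst's theorem, $\rho$ lifts to a surjection $\ov\Pi\to H'$. By (\ref{eq:green}), this gives a homomorphism $\Pi\to X$ with faithfully flat reduction, through which the representation attached to $M$ factors. Corollary \ref{co:quot} yields a Picard-Vessiot ring with group $X$ that splits $M$. It is finitely generated, being an $X$-torsor.
\end{proof}

\begin{coro}
If $C$ has characteristic $p$ and $L$ is finite \'etale over $F$, then every smooth affine group scheme $X$ over $\La$ is a Galois group over $L$.
\end{coro}

\begin{proof}
By Ernst's theorem with $H=1$, the group $\ov\Pi$ maps onto $\Gr(X)_{\rm red}$. The latter maps onto $\ov X$, since $X(\La)\to X(C)$ is surjective. Apply (\ref{eq:green}) and Corollary \ref{co:quot}.
\end{proof}

\subsection{Examples}

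In these examples $\La=C[\varepsilon]/(\varepsilon^2)$ and $q=1$. Theorem \ref{th:conf} transports them to any other $q$.

\begin{ex}[Minimal rings are not unique]
Let $C=\mathbb C$ and $L=F$, and let $M$ be the module of the equation $\partial u=\varepsilon u/t$. For $c\in\{0,1\}$ put
$$R_c=F[Y],\qquad\partial Y=\frac1t+\frac{c\,\varepsilon}{t-1}.$$
This is a Picard-Vessiot ring with group $\mathbb G_a$, and it splits $M$ by $u=1+\varepsilon Y$. The subring $F[u,u^{-1}]=F\oplus\varepsilon YF$ is not flat.

A Picard-Vessiot subring $R'\subset R_c$ that splits $M$ contains $\varepsilon Y$. By (F1) it is a direct summand as a $\La$-module, so $\varepsilon Y\in\varepsilon R'$. Hence $\ov Y\in\ov{R'}$ and $R'=R_c$. So both rings are minimal.

They are not isomorphic. Otherwise $R_1$ would contain $Y'$ with $\partial Y'=1/t$. Then $Y-Y'$ would be a constant plus $\varepsilon w$, with $w\in\mathbb C(t)[\log t]$ and $\partial w=1/(t-1)$. This is impossible, since $w$ is meromorphic near $t=1$.
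\end{ex}

\begin{ex}[Finite generation can fail]\label{ex:inf}
Let $C$ have characteristic $p$. There are uncountably many series $\sum_\ell c_\ell t^{p^\ell}$ with $c_\ell\in\mathbb F_p$. So we can choose among them $y_1,y_2,\dots$ algebraically independent over $\mathbb F_p(t)$, and hence over $C(t)$. Write $\theta=\sum_j\partial^{(j)}T^j$ for the Taylor homomorphism. Then $\theta(y_i)=y_i+y_i(T)$. In $\La\otimes_CC((t))$ put
$$a_i=y_i^p-\varepsilon y_{i+1},\qquad\text{so that}\qquad\theta(a_i)=a_i+y_i(T)^p-\varepsilon\,y_{i+1}(T).$$
Let $L$ be the localization of the polynomial ring $F[a_1,a_2,\dots]$ at the prime $(\varepsilon)$. It is total, and $\ov L=C(t,y_1^p,y_2^p,\dots)$ has constants $C$. Let $M$ be the free module of rank two attached to the equation $\theta(Y)=Y+y_1(T)$, and let $R$ be any Picard-Vessiot ring that splits $M$.

We show that for every $i$ the ring $\ov R$ contains a solution $\ov Y$ of $\theta(\ov Y)=\ov Y+y_i(T)$. This holds for $i=1$. Assume it for $i$. Then $\ov Y^p-\ov a_i$ is a constant. After adding a constant to $\ov Y$, we have $\ov Y^p=\ov a_i$. Lift $\ov Y$ to $Y\in R$ and write $Y^p-a_i=\varepsilon Z$. Since $\varepsilon^p=0$, we have $\theta(Y^p)=Y^p+y_i(T)^p$. Therefore
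$$\varepsilon\,\theta(Z)=\varepsilon\,\big(Z+y_{i+1}(T)\big).$$
By flatness, $\ov Z$ is a solution for $i+1$.

So all the $\ov a_i$ are $p$-th powers in $\ov R$. Thus $\ov R$ contains an infinite algebraic extension of $\ov L$, and $R$ is not finitely generated.
\end{ex}

\begin{ex}[Universal rings need not be unique]
With the same notation, let $a=y_1^p$, $\ov L=C(t,a)$ and $L=\La\otimes_C\ov L$. By Lemma \ref{le:univ}, $U=\La\otimes_C\ov U$ is universal. The $F$-automorphism $a\mapsto a+\varepsilon$ of $L$ commutes with $\theta$. Composing it with $L\to U$ gives a second universal Picard-Vessiot ring.

As in Example \ref{ex:inf}, $a$ is a $p$-th power in $\ov U$. But $a+\varepsilon$ is not a $p$-th power in $U$, because all $p$-th powers lie in $\ov U$. So the two rings are not isomorphic over $L$. The hypothesis that $\ov\Pi$ be reduced cannot be dropped from Theorem \ref{th:unique}.
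\end{ex}

\section{Complete rings of constants}

Now let $(\La,\m)$ be a complete Noetherian local ring with algebraically closed residue field $C$, and let $q\in\La$ reduce to a root of unity. Let $L=\varprojlim L^{(i)}$, where $L^{(i)}=L^{(i+1)}/\m^iL^{(i+1)}$ is a total $ID_q$-ring over $\La/\m^i$ and $L^{(1)}$ has constants $C$. The main example is the $\m$-adic completion of $\La(t)$, with $\La=W(C)$ or $\La=W(C)[[q-1]]$.

The ring $L$ is Noetherian, and $L/\m^iL=L^{(i)}$. Its finite $ID_q$-modules, defined by the same axioms, are the compatible systems of finite $ID_q$-modules over the $L^{(i)}$.

\begin{theorem}\label{th:complete}
The finite $ID_q$-modules over $L$ form a tensor category equivalent to that of the representations, on finite $\La$-modules, of a flat affine group scheme over $\La$.
\end{theorem}

\begin{proof}
We use Saavedra's criterion (\cite{Sa}, Chapter II; see \cite{DH}, 1.2). It states that, for $\La$ Noetherian, a $\La$-linear abelian tensor category has the stated form under two conditions. It must admit an exact faithful $\La$-linear tensor functor to finite $\La$-modules, and each object must be a quotient of a dualizable one.

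By Theorem \ref{th:exist}, there are universal Picard-Vessiot rings $U^{(i)}$ over the $L^{(i)}$ with $U^{(i)}=U^{(i+1)}/\m^iU^{(i+1)}$. Put
$$\omega(M)=\varprojlim\,(U^{(i)}\otimes_LM)^\delta.$$
By Theorem \ref{th:group}, each term is the reduction of the next one. So $\omega$ is a tensor functor to finite $\La$-modules, and $\omega(M)=0$ implies $M=0$. It is exact on the modules killed by a power of $\m$. For $M'\subset M$, apply it to
$$0\to M'/(M'\cap\m^iM)\to M/\m^iM\to M/(M'+\m^iM)\to0$$
and pass to the limit. By the Artin-Rees lemma, $\omega$ is exact, and hence faithful.

Free modules are dualizable, since their reductions are. It remains to cover $M$ by a free module. Suppose that $N^{(i)}$ is free over $L^{(i)}$ and maps onto $M/\m^iM$. For $i=1$ we can take $N^{(1)}=M/\m M$. Put
$$X=N^{(i)}\times_{M/\m^iM}M/\m^{i+1}M.$$
Both projections are surjective and $\m^iN^{(i)}=0$, so $X/\m^iX=N^{(i)}$. Lemma \ref{le:cover} gives a surjection $N^{(i+1)}\to X$, with $N^{(i+1)}$ free over $L^{(i+1)}$ of the same rank as $N^{(i)}$. Hence $N^{(i+1)}/\m^iN^{(i+1)}=N^{(i)}$, compatibly with the maps to the quotients of $M$. The limit of the $N^{(i)}$ is free and maps onto $M$.
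\end{proof}

In mixed characteristic the completion of $L$ is necessary.

\begin{prop}
Let $C$ have characteristic $p$, let $q=1$, and let $F=W[t]_{(p)}$. The category of finite iterative differential modules over $F$ is not $W$-linearly equivalent to the category of representations of a flat affine group scheme on finite $W$-modules.
\end{prop}

\begin{proof}
Every such representation is a quotient of a torsion-free one (\cite{Se}, Proposition 3). So it suffices to find a module which is not a quotient of a free one. Choose distinct $c_0,c_1,\dots\in C$, and let $M=C(t)$ with the chain
$$M_\ell=\prod_{i<\ell}(t-c_i)^{p^i}\,C(t^{p^\ell}).$$
Suppose that a free module $N$ maps onto $M$. The matrix of $\partial$ on $N$ has entries in $W[t,1/f]$, for some $f$ with $\ov f\neq0$. The matrix of $\partial^{(j)}=\partial^j/j!$ then has entries in $W[t,1/f,1/p]\cap F=W[t,1/f]$.

So $M$ contains a stable fractional ideal $g\,\mathcal O$ of $\mathcal O=C[t,1/\ov f]$, with $g\neq0$. It is a module over $\End_{\mathcal O^{p^\ell}}(\mathcal O)$, hence it is generated by its intersection with $M_\ell$, for every $\ell$. If $\ov f(c_i)\neq0$, the order of $g$ at $c_i$ is therefore congruent to $p^i$ modulo $p^\ell$ for all $\ell>i$. So $g$ vanishes at infinitely many points, which is absurd.
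\end{proof}

Two questions remain open here. We do not know whether Theorem \ref{th:fg} holds in characteristic $p$ for every $L$ whose reduction is a finitely generated field; the field of Example \ref{ex:inf} is not finitely generated. Nor have we proved a Galois correspondence for the group scheme of Theorem \ref{th:complete} itself, as opposed to the correspondences modulo the powers of $\m$.

\end{document}
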